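# Signaling in Zero-Sum Games Has No Nontrivial Approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

Bhaskar, Cheng, Ko and Swamy showed that optimal signaling in Bayesian zero-sum games is hard to approximate within some small additive constant, assuming that planted clique is hard. Rubinstein reached the same conclusion from the Exponential Time Hypothesis. We obtain the largest possible constant gap from a weaker, worst-case assumption. For every ε > 0, distinguishing optimal value at least 1−ε from optimal value at most ε is as hard as detecting a clique of logarithmic size, even for payoffs in {0,1} and a uniform prior. In particular, no polynomial-time algorithm achieves any constant additive error below 1 unless FPT = W[1].

The proof rests on a gap amplification theorem, which also shows unconditionally that any nontrivial additive approximation yields a PTAS. This settles the constant-error case of a conjecture of Bhaskar et al. Finally, we prove that polylogarithmic multiplicative approximation is NP-hard for nonnegative payoffs, answering a question of Rubinstein.

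## 1. Introduction

A *Bayesian zero-sum game* consists of a finite set Θ of states, a prior λ on Θ, and a payoff matrix $A^\theta$ for each state θ. Payoffs go to the row player and lie in $[0,1]$. The game is given explicitly, and $N$ denotes its encoding length. For a distribution μ on Θ, let

$$
\operatorname{val}(\mu)=\max_x\min_j\sum_{i,\theta}x_i\,\mu_\theta\,A^\theta(i,j),
$$

where $x$ ranges over distributions on rows. This value, and an optimal $x$, can be computed by linear programming.

A *signaling scheme* is a convex decomposition $\lambda=\sum_\sigma\alpha_\sigma\mu_\sigma$ of the prior into posteriors. Its value is $\sum_\sigma\alpha_\sigma\operatorname{val}(\mu_\sigma)$, and OPT is the largest value of a scheme. We also write $\mathrm{MAX}=\max_\mu\operatorname{val}(\mu)$, so $\mathrm{OPT}\le\mathrm{MAX}$.

An algorithm has *additive error* Δ if it outputs a scheme of value at least $\mathrm{OPT}-\Delta$. Error 1 is trivial. (With payoffs in $[-1,1]$, as in some earlier papers, all errors double.) Throughout, algorithms are deterministic and constants are rational.

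### 1.1 Previous results

Cheng et al. [CCD+15] achieve any constant additive error in time $N^{O(\log N)}$. Constant additive error is therefore not NP-hard unless NP has quasipolynomial-time algorithms. The best lower bounds known to us are the following.

| Source | Hardness of | Assumption |
|---|---|---|
| Dughmi [Dug14] | an additive FPTAS | planted clique |
| Bhaskar et al. [BCKS16] | an additive FPTAS | P ≠ NP |
| Bhaskar et al. [BCKS16] | some small constant additive error | planted clique |
| Rubinstein [Rub17] | some small constant additive error (needs time $N^{\tilde\Omega(\log N)}$) | ETH |
| Rubinstein [Rub17] | some constant factor close to 1, with payoffs of both signs | P ≠ NP |

These results leave open whether, for example, additive error 0.1 is achievable in polynomial time. Rubinstein also raised the problem of extending his multiplicative hardness to nonnegative payoffs.

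Recent preprints report a refutation of ETH; see [MIT26] for an account. Rubinstein's reduction still applies under the weaker *Satisfiability Hypothesis* (SH). In an equivalent form [MIT26], SH says that for every ξ > 0, 3SAT with $M$ clauses has no $2^{O(M^{1-\xi})}$-time algorithm. None of our results uses ETH.

### 1.2 New results

**Theorem 1 (optimal gap).** Fix $\varepsilon\in(0,1/2)$. Given an $n$-vertex graph $G$ and an integer $k$, one can construct in time $(2^kn)^{O_\varepsilon(1)}$ a Bayesian zero-sum game, with payoffs in $\{0,1\}$ and a uniform prior, such that:

- if $G$ has a $k$-clique, then $\mathrm{OPT}\ge1-\varepsilon$;
- if $G$ has no $k$-clique, then $\mathrm{OPT}\le\mathrm{MAX}\le\varepsilon$.

*Log-Clique* [PY96] is the clique problem restricted to $k\le\log_2n$. For this problem the reduction runs in polynomial time.

**Corollary 2.** Suppose signaling has a polynomial-time algorithm with some constant additive error Δ < 1. Then Log-Clique is in P. This in turn implies that

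1. FPT = W[1];
2. 3SAT with $M$ clauses is solvable in time $2^{O(\sqrt M)}$;
3. a planted clique of any size $\omega(\log n)$ in $G(n,1/2)$ can be recovered in polynomial time with high probability.

Moreover, under SH, no constant error Δ < 1 is achievable in time $N^{O(\log^{1-\xi}N)}$ for any $\xi\in(0,1)$.

Thus our assumption, that Log-Clique is not in P, follows from each assumption previously used to exclude a PTAS. It also follows from FPT ≠ W[1], under which, to our knowledge, even a PTAS had not been excluded.

The next theorem needs no assumption. It shows that any hypothesis excluding a PTAS also excludes every nontrivial additive approximation.

**Theorem 3 (all or nothing).** The following are equivalent.

- **(a)** For some $\varepsilon\in(0,1/2)$, a polynomial-time algorithm finds μ with $\operatorname{val}(\mu)>\varepsilon$ in every game that has $\{0,1\}$ payoffs, a uniform prior and $\mathrm{OPT}\ge1-\varepsilon$.
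- **(b)** Signaling has a polynomial-time algorithm with some constant additive error Δ < 1.
- **(c)** Signaling has an additive PTAS.
- **(d)** Finding μ that maximizes $\operatorname{val}(\mu)$ has an additive PTAS.

Problem (d) is the optimization form of the *threshold signaling* problem of [BCKS16]. Section 4.1 of that paper conjectures that an approximation for signaling yields a comparable one for threshold signaling, and in particular that (c) implies (d). Theorem 3 proves this for all constant errors.

**Theorem 4 (multiplicative hardness).** For every constant $d>0$, it is NP-hard to approximate OPT within a factor $(\log N)^d$ in games with payoffs in $[0,1]$. For every $\xi\in(0,1)$, no polynomial-time algorithm achieves the factor $2^{\log^{1-\xi}N}$ unless NP has quasipolynomial-time algorithms.

### 1.3 Method and credit

We work with an intermediate problem in which two tables, each with logarithmically many entries, must do well on every test in an explicit list. Log-Clique reduces easily to a constant-gap version of this problem. The main step turns any constant gap into a gap of $1-\varepsilon$ versus ε for signaling.

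In that step, a row and a state each open a few entries of one table. Each also carries a one-symbol fingerprint of *every* entry of the other table, which costs only $O(\log n)$ bits. If the fingerprints match with even a small constant probability, then almost all matching play comes from a constant number of complete tables. A single column can object to all of these tables at once.

Several ingredients have precedents.

- The intermediate problem is a many-test version of free games [AIM14], and we use the sampling method of [Alt94, LMM03].
- Letting an opponent punish concentrated play goes back to [Alt94, FNS07].
- Rubinstein [Rub17] used random shifts to decompose the prior into useful posteriors.
- Reading one coordinate of many codewords at once appears in parameterized inapproximability [KLM19, KN21].
- Decoding a global table from one sampled answer is in the spirit of direct-product testing [IKW12].

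Deng, Li, Wang and Zhang [DLWZ26] recently proved an all-or-nothing theorem for approximate Nash equilibria by a different method, which increases the number of players.

## 2. Codes and table games

We use the standard greedy construction of linear codes. Write $\mathbf 1$ for the all-ones vector.

**Lemma 5.** Fix $\eta\in(0,1)$ and a prime $q\ge4^{1/\eta}$. Given $n\ge2$, let $H=\lceil\log_2(qn)\rceil$. In time polynomial in $n$, one can construct a linear code $C\subseteq\mathbb F_q^H$ such that $\mathbf 1\in C$, $|C|\ge qn$, and distinct codewords agree in at most $\eta H$ positions.

*Proof.* Let $Z$ be the set of vectors with more than $\eta H$ zero coordinates. It contains $0$, is closed under scaling, and has size at most $2^Hq^{(1-\eta)H}$.

Start with $C=\operatorname{span}(\mathbf 1)$. While some vector $v$ lies outside $C+Z$, replace $C$ by $C+\operatorname{span}(v)$. Each step increases the dimension and preserves $C\cap Z=\{0\}$. At the end,

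$$|C|\ge q^H/|Z|\ge(q^\eta/2)^H\ge2^H\ge qn.$$

The running time is $q^{O(H)}=n^{O(1)}$. ∎

A *table game* Γ consists of an integer $K\ge1$, nonempty finite sets $X$ and $Y$, and $J\ge1$ explicitly listed rational functions

$$B_j:[K]\times X\times[K]\times Y\to[0,1],\qquad j\in[J],$$

called *tests*. For $f:[K]\to X$ and $g:[K]\to Y$, define

$$
\Gamma(f,g)=\min_{j\in[J]}\frac1{K^2}\sum_{s,t\in[K]}B_j\bigl(s,f(s),t,g(t)\bigr),
\qquad
\omega(\Gamma)=\max_{f,g}\Gamma(f,g).
$$

The *size* of Γ is its encoding length plus $2^K$. In particular, a table game of size $n$ has $K\le\log_2n$.

## 3. Gap amplification

**Theorem 6.** Fix $\varepsilon,\gamma\in(0,1)$. Given a table game Γ of size $n$ and a rational $c\in[0,1]$, one can construct, in time polynomial in $n$ and the length of $c$, a Bayesian zero-sum game with $\{0,1\}$ payoffs and a uniform prior that has the following properties.

- **Completeness.** If $\omega(\Gamma)\ge c$, then $\mathrm{OPT}\ge1-\varepsilon$.
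- **Soundness.** From any rational μ with $\operatorname{val}(\mu)>\varepsilon$, one can compute in polynomial time a pair $f,g$ with $\Gamma(f,g)>c-\gamma$.

Since val is continuous, soundness shows that $\omega(\Gamma)\le c-\gamma$ implies $\mathrm{MAX}\le\varepsilon$.

### 3.1 Construction

Choose constants in the following order:

$$
b=\lceil8/\varepsilon\rceil,\qquad Q=\lceil6/\gamma\rceil,\qquad L=2b^5+b^4,\qquad\delta=\varepsilon/L,
$$

then an integer $m$ with $e^{-2m/Q^2}\le\delta$, and finally $\eta=\delta/(2mb^2)$.

Let $C\subseteq\mathbb F_q^H$ be the code of Lemma 5 for η and $n$. It contains at least $n\ge\max(|X|,|Y|)$ cosets of $\operatorname{span}(\mathbf 1)$. Fix surjections $\pi_X:C\to X$ and $\pi_Y:C\to Y$ that are constant on each coset.

**Rows and states.** The set of *cells* is $I=[m]\times\{0,1,\dots,K\}$. A *table* is a map $I\to C$. A vector $\mathbf s\in[K]^m$ opens the $2m$ cells

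$$I(\mathbf s)=\{(a,0),\,(a,s_a):a\in[m]\}.$$

A *message* is a tuple $(\mathbf s,u,h,p)$ with

$$\mathbf s\in[K]^m,\qquad u:I(\mathbf s)\to C,\qquad h\in[H],\qquad p:I\to\mathbb F_q.$$

The set of rows and the set of states are both equal to the set of messages. The prior is uniform. We always write a row as $\rho=(\mathbf s,u,h,p)$ and a state as $\theta=(\mathbf t,v,h',p')$. They are *compatible* if

$$
u(i)_{h'}=p'(i)\ \text{ for all }i\in I(\mathbf s),
\qquad
v(i)_h=p(i)\ \text{ for all }i\in I(\mathbf t).
$$

For $\mathbf j\in[J]^m$, define

$$
\operatorname{score}_{\mathbf j}(\rho,\theta)=\frac1m\sum_{a=1}^m
B_{j_a}\Bigl(s_a,\ \pi_X\bigl(u(a,s_a)\bigr),\ t_a,\ \pi_Y\bigl(v(a,t_a)-u(a,0)\bigr)\Bigr).
$$

**Vetoes.** For $D:[m]\times[K]\to[0,1]$, write

$$D[\mathbf s]=\frac1m\sum_aD(a,s_a),\qquad\overline D=\frac1{mK}\sum_{a,s}D(a,s).$$

Call $D$ a *grid function* if its values are multiples of $1/Q$. A *veto* is any one of the following conditions on $(\rho,\theta)$.

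- **Row vetoes:** the condition $h\in P$, for a set $P\subseteq[H]$ with $|P|\le\delta H$; or the condition $D[\mathbf s]>\overline D+1/Q$, for a grid function $D$.
- **State vetoes:** the same conditions with $h'$ and $\mathbf t$ in place of $h$ and $\mathbf s$.
- **Score vetoes:** the condition $\operatorname{score}_{\mathbf j}(\rho,\theta)<c-1/Q$, for some fixed $\mathbf j\in[J]^m$.

**Columns and payoffs.** A column is a set of at most $L$ vetoes. The payoff is 1 if ρ and θ are compatible and none of the column's vetoes holds. Otherwise the payoff is 0.

**Size.** There are $K^m|C|^{2m}Hq^{m(K+1)}$ messages and at most $2\cdot2^H+2(Q+1)^{mK}+J^m$ vetoes. The numbers $m,q,Q,L$ are constants, and $K,H=O(\log n)$. Hence the whole game can be written down in polynomial time.

### 3.2 Completeness

Let $\Gamma(f,g)\ge c$. Choose codewords $\hat f(s)$ and $\hat g(t)$ with $\pi_X(\hat f(s))=f(s)$ and $\pi_Y(\hat g(t))=g(t)$.

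The signals are the triples $\sigma=(w,z,\kappa)\in C^m\times C^m\times\mathbb F_q^I$. Each signal defines two tables $U$ and $V$. For $a\in[m]$ and $s,t\in[K]$, set

$$
\begin{aligned}
U(a,0)&=w_a+\kappa(a,0)\mathbf 1, &\qquad U(a,s)&=\hat f(s)+\kappa(a,s)\mathbf 1,\\
V(a,0)&=z_a, & V(a,t)&=\hat g(t)+w_a.
\end{aligned}
$$

Let $\mu_\sigma$ be the uniform distribution on the $K^mH$ states

$$\bigl(\mathbf t,\ V|_{I(\mathbf t)},\ h',\ (U(i)_{h'})_{i\in I}\bigr),\qquad\mathbf t\in[K]^m,\ h'\in[H].$$

Every state $(\mathbf t,v,h',p')$ lies in the support of exactly one $\mu_\sigma$. Indeed, $\mathbf t$ and $v$ determine $z$ and $w$, after which $h'$ and $p'$ determine κ. So the uniform prior is the average of the $\mu_\sigma$, and we have a signaling scheme.

Given σ, the row player chooses $\mathbf s$ and $h$ uniformly and plays

$$\bigl(\mathbf s,\ U|_{I(\mathbf s)},\ h,\ (V(i)_h)_{i\in I}\bigr).$$

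This row is always compatible with the state. Since $\pi_X$ and $\pi_Y$ ignore multiples of $\mathbf 1$,

$$\operatorname{score}_{\mathbf j}=\frac1m\sum_aB_{j_a}\bigl(s_a,f(s_a),t_a,g(t_a)\bigr).$$

This is an average of $m$ independent $[0,1]$-valued variables, each with mean at least $c$. By Hoeffding's inequality, each score veto holds with probability at most $e^{-2m/Q^2}\le\delta$. Hoeffding's inequality gives the same bound for each grid-function veto. Each veto $h\in P$ or $h'\in P$ holds with probability $|P|/H\le\delta$.

Every column therefore gives expected payoff at least $1-L\delta=1-\varepsilon$. This holds for every σ, so $\mathrm{OPT}\ge1-\varepsilon$.

### 3.3 Soundness

Let $\operatorname{val}(\mu)>\varepsilon$. Compute a row strategy $x$ whose expected payoff under μ exceeds ε against every column.

**Step 1: remove heavy vetoes.** Start with $x'=x$. While some row veto has $x'$-mass greater than $b^{-5}$, record that veto and set $x'$ to zero on the rows where it holds. Do not renormalize. At most $b^5$ vetoes are recorded. Obtain $\mu'$ from μ in the same way, recording at most $b^5$ state vetoes.

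Now $x'$ and $\mu'$ have total mass at most 1, and

$$
x'\{h\in P\}\le b^{-5},\qquad\mu'\{h'\in P\}\le b^{-5}\qquad\text{whenever }|P|\le\delta H.\tag{1}
$$

Moreover, for every function $D:[m]\times[K]\to[0,1]$,

$$
x'\{D[\mathbf s]>\overline D+2/Q\}\le b^{-5},\qquad
\mu'\{D[\mathbf t]>\overline D+2/Q\}\le b^{-5}.\tag{2}
$$

To see (2), round $D$ up to a grid function $D^+$. Then $D[\mathbf s]>\overline D+2/Q$ implies $D^+[\mathbf s]>\overline{D^+}+1/Q$, which is a veto.

**Step 2: each cell has a short list.** For $i\in I$, let

$$\Lambda(i)=\bigl\{y\in C:\ x'\{\rho:y_h=p(i)\}\ge2/b\bigr\}.$$

We claim that $|\Lambda(i)|\le b$. Suppose instead that $\Lambda(i)$ contains $b+1$ distinct words, and let $P$ be the set of positions at which some two of them agree. Then $|P|\le b^2\eta H\le\delta H$. For these words $y$, the events $\{y_h=p(i),\ h\notin P\}$ are pairwise disjoint. By (1), each has $x'$-mass at least $2/b-b^{-5}\ge1/b$. Their total mass exceeds 1, a contradiction.

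Each row $\rho=(\mathbf s,u,h,p)$ now defines a table $V_\rho$. Let $V_\rho(i)$ be the lexicographically first $y\in\Lambda(i)$ with $y_h=p(i)$, or the zero word if there is none.

**Step 3: a few tables account for almost all compatible play.** Say that a state $(\mathbf t,v,h',p')$ *follows* a table $V$ if $v=V|_{I(\mathbf t)}$. Define this for rows in the same way. Call a state *popular* if the rows compatible with it have $x'$-mass at least $2/b$.

Let θ be popular. Then $v(i)\in\Lambda(i)$ for every $i\in I(\mathbf t)$. Let $P_\theta$ be the set of positions at which, for some $i\in I(\mathbf t)$, the word $v(i)$ agrees with a different word of $\Lambda(i)$. We have

$$|P_\theta|\le2m\cdot b\cdot\eta H\le\delta H.$$

If ρ is compatible with θ and $h\notin P_\theta$, then $V_\rho(i)=v(i)$ for every $i\in I(\mathbf t)$. So by (1),

$$x'\{\rho:\theta\text{ follows }V_\rho\}\ge2/b-b^{-5}\ge1/b.$$

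Draw $b^2$ rows independently from $x$. Since $x\ge x'$, a fixed popular state follows none of their tables with probability at most $(1-1/b)^{b^2}\le1/b$. By averaging, there is a family $\mathcal V$ of at most $b^2$ tables $V_\rho$ such that the popular states following no member of $\mathcal V$ have $\mu'$-mass at most $1/b$.

Compatible pairs whose state is not popular have $(x'\times\mu')$-mass at most $2/b$. Therefore

$$
(x'\times\mu')\{\rho,\theta\text{ are compatible and }\theta\text{ follows no }V\in\mathcal V\}\le3/b.\tag{3}
$$

Compatibility and (1) are symmetric in rows and states. Repeating Steps 2 and 3 with the roles exchanged gives a table $U_\theta$ for each state θ, and a family $\mathcal U$ of at most $b^2$ of these tables, such that

$$
(x'\times\mu')\{\rho,\theta\text{ are compatible and }\rho\text{ follows no }U\in\mathcal U\}\le3/b.\tag{4}
$$

**Step 4: decode.** Tables $U,V$ and an index $a\in[m]$ define a *candidate*

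$$f_a(s)=\pi_X\bigl(U(a,s)\bigr),\qquad g_a(t)=\pi_Y\bigl(V(a,t)-U(a,0)\bigr).$$

The algorithm evaluates $\Gamma(f_a,g_a)$ for every table $U=U_\theta$, every table $V=V_\rho$ and every $a$, and outputs the best candidate. Step 1, the lists and the tables are all computable in polynomial time. The families $\mathcal U$ and $\mathcal V$ are needed only in the analysis.

Suppose, for a contradiction, that every candidate has value at most $c-\gamma$. For each $(U,V)\in\mathcal U\times\mathcal V$, choose $\mathbf j=\mathbf j(U,V)$ so that, for each $a$, the test $j_a$ attains the minimum in $\Gamma(f_a,g_a)$.

Consider the column made up of the score vetoes for these at most $b^4$ vectors and the at most $2b^5$ vetoes recorded in Step 1. This column vetoes everything removed in Step 1, so its expected payoff under $x\times\mu$ equals the $(x'\times\mu')$-mass of the pairs with payoff 1.

Fix $(U,V)\in\mathcal U\times\mathcal V$ and $\mathbf j=\mathbf j(U,V)$. Put

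$$
M_a(s,t)=B_{j_a}\bigl(s,f_a(s),t,g_a(t)\bigr),\qquad
D(a,t)=\frac1K\sum_sM_a(s,t),\qquad
D_{\mathbf t}(a,s)=M_a(s,t_a).
$$

Then $\overline D\le c-\gamma$ and $\overline{D_{\mathbf t}}=D[\mathbf t]$. Apply (2) to $D$ on the state side, and to $D_{\mathbf t}$ on the row side for each fixed $\mathbf t$. Outside a set of $(x'\times\mu')$-mass at most $2b^{-5}$, we get

$$D_{\mathbf t}[\mathbf s]\le D[\mathbf t]+2/Q\le c-\gamma+4/Q<c-1/Q.$$

If ρ follows $U$ and θ follows $V$, then $\operatorname{score}_{\mathbf j}(\rho,\theta)=D_{\mathbf t}[\mathbf s]$. Hence the pairs that follow $(U,V)$ and have payoff 1 have mass at most $2b^{-5}$.

Summing over $\mathcal U\times\mathcal V$ and adding (3) and (4), the expected payoff against this column is at most

$$\frac3b+\frac3b+b^4\cdot\frac2{b^5}=\frac8b\le\varepsilon.$$

This contradicts the choice of $x$ and proves Theorem 6. ∎

## 4. Hardness from clique

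**Lemma 7.** Given a simple graph $G$ on $n\ge2$ vertices and $k\ge2$, one can construct in time $(2^kn)^{O(1)}$ a table game Γ of size $(2^kn)^{O(1)}$ such that $\omega(\Gamma)\ge1/3$ if $G$ has a $k$-clique, and $\omega(\Gamma)=0$ otherwise.

*Proof.* Take the code of Lemma 5 with $\eta=1/4$, and let $K=O(\log n)$ be its length. Assign a distinct codeword $e(v)$ to each vertex $v$.

A word $y\in\mathbb F_q^K$ *names* $v$ if it differs from $e(v)$ in at most $K/3$ positions. Distinct codewords differ in at least $3K/4$ positions, so a word names at most one vertex. A pair of words is *good* if the two words name adjacent vertices, and *bad* otherwise.

Let $X=\{*\}$ and $Y=\mathbb F_q^k$. For all $1\le i<i'\le k$ and every bad pair $(y,y')$, include the test

$$
B_{i,i',y,y'}(s,*,t,z)=
\begin{cases}0&\text{if }(z_i,z_{i'})=(y_t,y'_t),\\1&\text{otherwise.}\end{cases}
$$

There is at least one test, because $(e(v),e(v))$ is bad. There are at most $k^2q^{2K}$ tests, so the size and time bounds hold.

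Suppose $v_1,\dots,v_k$ form a clique, and set $g(t)=(e(v_1)_t,\dots,e(v_k)_t)$. In any test, either $y$ does not name $v_i$ or $y'$ does not name $v_{i'}$. So the test equals 1 for more than $K/3$ values of $t$, and $\omega(\Gamma)\ge1/3$.

Suppose $G$ has no $k$-clique, and let $g$ be arbitrary. Put $y^{(i)}=(g(t)_i)_{t\in[K]}$. If all pairs $(y^{(i)},y^{(i')})$ with $i<i'$ were good, the named vertices would form a $k$-clique. So some pair is bad, and its test equals 0 for every $t$. Hence $\omega(\Gamma)=0$. ∎

**Proof of Theorem 1.** Apply Theorem 6, with $c=\gamma=1/3$, to the table game of Lemma 7. ∎

**Proof of Corollary 2.** Choose $\varepsilon<(1-\Delta)/2$ and run the signaling algorithm on the game of Theorem 1. The scheme it returns has value greater than ε exactly when $G$ has a $k$-clique. So Log-Clique is in P.

Now assume only that Log-Clique is in P. Padding with $2^k$ isolated vertices decides $k$-clique in time $(2^kn)^{O(1)}$. Self-reduction finds a clique within the same bound.

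*Item 1.* This is a fixed-parameter algorithm, and clique is W[1]-complete [DF95].

*Item 2.* Split the $M$ clauses into $k=\lceil\sqrt M\rceil$ groups of at most $k$ clauses. Create a vertex for each group and each assignment to its variables that satisfies it. Join consistent assignments from different groups. The graph has at most $k8^k$ vertices, and it has a $k$-clique exactly when the formula is satisfiable.

*Item 3.* Let $S$ be the planted clique and $\ell=\lceil3\log_2n\rceil$. By union and Chernoff bounds, the following hold with high probability: the background graph contains neither $K_\ell$ nor $K_{\ell,\ell}$, and every vertex outside $S$ has at most $0.6|S|$ neighbors in $S$.

Find a clique of size $2\ell$. At least ℓ of its vertices lie in $S$. Try each of its polynomially many ℓ-subsets $R$. When $R\subseteq S$, the set consisting of $R$ and its common neighbors contains $S$ and fewer than ℓ other vertices. The vertices of degree at least $|S|-1$ within this set are exactly those of $S$.

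*The bound under SH.* For the graph in Item 2, Theorem 1 gives a game with $N\le2^{O(\sqrt M)}$. An $N^{O(\log^{1-\xi}N)}$-time algorithm would then solve 3SAT in time $2^{O(M^{1-\xi/2})}$. ∎

## 5. Proof of Theorem 3

Clearly (c) implies (b). For (b) ⇒ (a), take $\varepsilon<(1-\Delta)/2$ and output the best posterior of the returned scheme. For (d) ⇒ (a), take $\varepsilon=1/4$ and run the PTAS with error $1/4$. It remains to prove (a) ⇒ (d) ⇒ (c).

### (a) implies (d)

Let ε be as in (a), and fix $\gamma\in(0,1)$ with $1/\gamma$ an integer. Given a Bayesian game with $J$ columns, define a table game Γ as follows. Let $X$ be the set of rows and $Y=\Theta$, and set

$$K=\gamma^{-2}\lceil\log_2(2J)\rceil,\qquad B_j(s,i,t,\theta)=A^\theta(i,j).$$

Its size is polynomial in $N$. Let $\mu_g$ be the empirical distribution of $g(1),\dots,g(K)$. The row player may use the empirical distribution of $f$, so

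$$\operatorname{val}(\mu_g)\ge\Gamma(f,g).$$

Let $x^*$ and $\mu^*$ attain MAX. Draw all $f(s)$ from $x^*$ and all $g(t)$ from $\mu^*$, independently. The average of each test has expectation at least MAX, and changing one of the $2K$ samples changes it by at most $1/K$. By McDiarmid's inequality, it falls below $\mathrm{MAX}-\gamma$ with probability at most $e^{-\gamma^2K}\le1/(2J)$. A union bound gives

$$\omega(\Gamma)\ge\mathrm{MAX}-\gamma.$$

For each $c\in\{0,\gamma,2\gamma,\dots,1\}$, build the game of Theorem 6 and run the algorithm from (a), stopping it at its polynomial time bound. Whenever it returns a distribution of value greater than ε, decode a pair $(f,g)$. Output $\mu_g$ for the best pair found.

For the largest such $c$ with $c\le\omega(\Gamma)$, completeness guarantees that the algorithm succeeds. Soundness then gives

$$\Gamma(f,g)>c-\gamma\ge\omega(\Gamma)-2\gamma\ge\mathrm{MAX}-3\gamma.$$

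Since γ can be arbitrarily small, this is a PTAS.

### (d) implies (c)

We use the following result, rescaled to payoffs in $[0,1]$.

> **Theorem [BCKS16, Theorem 4.10 in the arXiv version].** Fix τ > 0. Suppose a polynomial-time algorithm, given a game and $w\in\mathbb Q^\Theta$, distinguishes between
>
> (i) $\operatorname{val}(\mu)\ge w\cdot\mu+\tau$ for some μ, and
>
> (ii) $\operatorname{val}(\mu)<w\cdot\mu-\tau$ for all μ,
>
> and returns some μ with $\operatorname{val}(\mu)\ge w\cdot\mu-\tau$ when it answers (i). Then signaling has a polynomial-time algorithm with additive error $5\tau$.

We construct such an algorithm for every constant $\tau\in(0,1)$. If some $w_\theta$ is negative, answer (i) with the point mass at θ. Otherwise put $W=2/\tau$ and $\Theta'=\{\theta:w_\theta\le W\}$. If $\Theta'$ is empty, answer (ii).

On the states $\Theta'$, consider the game with payoffs

$$\frac{A^\theta(i,j)-w_\theta+W}{W+1}\in[0,1].$$

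Its value at μ is $(\operatorname{val}(\mu)-w\cdot\mu+W)/(W+1)$. By (d), we can find a distribution $\hat\mu$ on $\Theta'$ that maximizes $\operatorname{val}(\mu)-w\cdot\mu$ to within $\tau/2$. If $\operatorname{val}(\hat\mu)\ge w\cdot\hat\mu$, answer (i) with $\hat\mu$. Otherwise answer (ii).

Every answer (i) comes with a valid witness, so it suffices to show that we answer (i) in case (i). Let $w\ge0$ and $\operatorname{val}(\mu)\ge w\cdot\mu+\tau$. Then $w\cdot\mu\le1$, so Markov's inequality gives $\mu(\Theta\setminus\Theta')\le\tau/2$. In particular, $\Theta'$ is nonempty.

Conditioning μ on $\Theta'$ lowers its value by at most $\tau/2$ and does not increase $w\cdot\mu$. The maximum of $\operatorname{val}(\mu)-w\cdot\mu$ over distributions on $\Theta'$ is therefore at least $\tau/2$. Hence $\operatorname{val}(\hat\mu)\ge w\cdot\hat\mu$, as required. ∎

## 6. Proof of Theorem 4

Notation in this section is independent of Section 3.

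A *Label Cover* instance consists of a bipartite multigraph $(U,V,E)$ without isolated vertices, alphabets $\Sigma_U$ and $\Sigma_V$, and a map $\pi_e:\Sigma_U\to\Sigma_V$ for each edge. A labeling ℓ satisfies $e=(u,v)$ if $\pi_e(\ell(u))=\ell(v)$. The value ω of the instance is the largest fraction of edges satisfied by a labeling. Let $n$ be the size of the instance, including its alphabets. We use two known facts.

- For every constant $d'$, it is NP-hard to distinguish $\omega=1$ from $\omega\le(\log n)^{-d'}$ (Dinur and Steurer [DS14], building on [MR10]).
- For every $\xi'\in(0,1)$, no polynomial-time algorithm distinguishes $\omega=1$ from $\omega\le2^{-\log^{1-\xi'}n}$ unless NP has quasipolynomial-time algorithms (the PCP theorem with parallel repetition [Raz98]).

**Lemma 8.** From a Label Cover instance one can construct in polynomial time a Bayesian zero-sum game with payoffs in $[0,1]$, and a number $T>0$, such that $\omega=1$ implies $\mathrm{OPT}\ge T$, and in all cases

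$$\mathrm{MAX}\le T\sqrt{\omega+1/n}.$$

*Proof.* Choose a prime $q\in[n,2n]$ and regard $\Sigma_V$ as a subset of $\mathbb F_q$. Write $d_u$ and $d_v$ for vertex degrees. The game is as follows.

- States are triples $(v,r,y)\in V\times\mathbb F_q^2$, with prior probability $d_v/(|E|q^2)$.
- Rows are triples $(u,a,w)\in U\times\Sigma_U\times\mathbb F_q$.
- Columns are pairs $(e,r)\in E\times\mathbb F_q$.

Against the column $(e,r)$ with $e=(u,v)$, the payoff is $1/(d_ud_v)$ if the row has the form $(u,a,w)$, the state has the form $(v,r,y)$, and

$$y=\pi_e(a)\,r+w.\tag{5}$$

Otherwise the payoff is 0. Set $T=1/(|E|^2q)$.

*Completeness.* Let ℓ satisfy every edge. In state $(v,r,y)$, send the signal $w=y-\ell(v)r$. Given any signal, the pair $(v,r)$ has probability $d_v/(|E|q)$. The row player plays $(u,\ell(u),w)$ with probability $d_u/|E|$. Every column then yields

$$\frac{d_u}{|E|}\cdot\frac{d_v}{|E|q}\cdot\frac1{d_ud_v}=T.$$

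*Soundness.* Fix $x$ and μ, with marginals $x(u)$ and $\mu(v,r)$. Define

$$\alpha_u=\frac{|E|\,x(u)}{d_u},\qquad\beta_{v,r}=\frac{|E|\,q\,\mu(v,r)}{d_v}.$$

Let $p_{e,r}$ be the probability of (5) when $(a,w)$ is drawn from $x$ conditioned on $u$, and $y$ is drawn independently from μ conditioned on $(v,r)$. Conditional distributions on null events may be chosen arbitrarily. The column $(e,r)$ yields exactly $T\alpha_u\beta_{v,r}p_{e,r}$.

For a uniformly random column, $\mathbb E\alpha_u=\mathbb E\beta_{v,r}=1$. Hölder's inequality gives

$$
\min_{e,r}\alpha_u\beta_{v,r}p_{e,r}\le\Bigl(\mathbb E\bigl[(\alpha_u\beta_{v,r}p_{e,r})^{1/3}\bigr]\Bigr)^3\le\mathbb E\,p_{e,r}.
$$

By averaging, there are fixed answers $(a_u,w_u)$ and $y_{v,r}$ that satisfy (5) on a fraction $P\ge\mathbb E\,p_{e,r}$ of the columns.

Choose $v$ with probability $d_v/|E|$, choose $r$ uniformly, and choose two independent uniform edges $e=(u,v)$ and $e'=(u',v)$ at $v$. By Cauchy–Schwarz, (5) holds for both $(e,r)$ and $(e',r)$ with probability at least $P^2$. Hence

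$$
\begin{aligned}
P^2&\le\Pr\bigl[\pi_e(a_u)r+w_u=\pi_{e'}(a_{u'})r+w_{u'}\bigr]\\
&\le\Pr\bigl[\pi_e(a_u)=\pi_{e'}(a_{u'})\bigr]+1/q\\
&\le\omega+1/n.
\end{aligned}
$$

The second inequality holds because lines with different slopes meet at one point. For the third, label each $u$ by $a_u$, and label each $v$ by $\pi_{e'}(a_{u'})$ for a random edge $e'$ at $v$. The probability in the second line is the expected fraction of edges that this labeling satisfies. ∎

The game has encoding length $N=n^{O(1)}$. Theorem 4 follows from Lemma 8 and the two facts above, with $d'=2d+1$ and $\xi'=\xi/2$. ∎

## 7. Sharpness

Neither endpoint of the gap in Theorem 1 can be made exact.

- **OPT = 1 is easy to recognize.** If $\operatorname{val}(\mu)=1$, then the point mass at each state in the support of μ also has value 1. So OPT = 1 exactly when full revelation has value 1.
- **OPT = 0 is easy to recognize.** With $R$ rows, the uniform row strategy earns at least $\operatorname{val}(\mu)/R$ against every column under every μ. Averaging over an optimal scheme gives $\operatorname{val}(\lambda)\ge\mathrm{OPT}/R$. So OPT = 0 exactly when $\operatorname{val}(\lambda)=0$.

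Under SH, the time lower bound in Corollary 2 matches the algorithm of [CCD+15] up to an arbitrarily small power of $\log N$ in the exponent, for every constant error in $(0,1)$. We do not know whether a polynomial-time algorithm for Log-Clique would, conversely, give a PTAS for signaling.
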